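\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\sort}{sort}
\newcommand{\Rees}{\mathcal{R}}
\newcommand{\lex}{\mathrm{lex}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[Multichain ideals and generalized Hibi ideals]{Short proofs for multichain ideals and generalized Hibi ideals of a finite poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ene, Herzog and Mohammadi identified the Alexander dual of a multichain ideal of a poset with a squarefree power of a generalized Hibi ideal, and showed that it is weakly polymatroidal and sortable. We give short proofs of these results in full generality. They rest on two explicit factorizations of monomials, one read off from a distance function and the other obtained by putting numbers in increasing order.
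\end{abstract}

\maketitle

\section*{Introduction}

Herzog and Hibi \cite{HH05} attached to each finite poset a squarefree monomial ideal, now called its Hibi ideal, whose Alexander dual is the edge ideal of a Cohen--Macaulay bipartite graph. In 2010 Ene, Herzog and Mohammadi \cite{EHM} placed this construction in the following family with two parameters.

Let $P$ be a nonempty finite poset, $K$ a field, and $1\leq s\leq r$ integers. Put $[r]=\{1,\ldots,r\}$ and $S=K[x_{ip}: i\in[r],\ p\in P]$. The {\em multichain ideal} $I_{r,s}(P)\subset S$ is generated by the monomials $\prod_{i\in A}x_{i,p_i}$, where $C\colon p_1\leq\cdots\leq p_r$ is a multichain in $P$ and $A\subseteq[r]$ has $s$ elements. Its Alexander dual
\begin{equation}\label{dual}
H_{r,s}(P)=\bigcap_{C,A}\,(x_{i,p_i}: i\in A)
\end{equation}
is the {\em generalized Hibi ideal}. One writes $H_r(P)$ for $H_{r,r}(P)$, $G_{r,s}$ for the set of minimal monomial generators of $H_{r,s}(P)$, and $R_{r,s}(P)$ for the toric ring $K[G_{r,s}]$.

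The main theorem of \cite{EHM}, by which we mean Theorems 1.1, 2.2, 2.4 and 5.3 of that paper taken together, asserts the following for all $P$, $r$ and $s$.
\begin{enumerate}
\item[(A)] The generators of $H_r(P)$ correspond to the chains $I_1\subseteq\cdots\subseteq I_r=P$ of poset ideals, and $H_{r,s}(P)$ is the $(r-s+1)$th squarefree power of $H_r(P)$.
\item[(B)] The ideal $H_{r,s}(P)$ and all powers of $H_r(P)$ are weakly polymatroidal. Hence $I_{r,s}(P)$ is Cohen--Macaulay.
\item[(C)] The set $G_{r,s}$ is sortable. Hence $R_{r,s}(P)$ is a normal Cohen--Macaulay domain whose defining ideal has a quadratic Gr\"obner basis.
\end{enumerate}

The argument for (A) in \cite{EHM} proceeds by classifying the minimal primes of the squarefree power. A second approach is due to Fl{\o}ystad, Greve and Herzog \cite{FGH}, who work with isotone maps $P\to[r]$ in place of chains of poset ideals, as we shall do. For $s=r$ they have a short proof of the duality \cite[Proposition~1.2]{FGH}. For general $s$ they recover (A) and the Cohen--Macaulay property by passing to the poset $P\times[r-s+1]$ and dividing by differences of variables \cite[Section~3.1]{FGH}. This requires showing that the differences form a regular sequence and that Alexander duality survives the division, which is the subject of the last two sections of their paper. Fl{\o}ystad \cite{F} extended this method, and Lu and Wang \cite{LW} used such regular sequences to study the powers of a class of ideals containing $H_r(P)$.

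In Section~\ref{secdual} we treat all $s$ at once, with no classification of minimal primes and no regular sequences. The point is to consider arbitrary monomials first and to impose squarefreeness last. We regard the exponents of a monomial as lengths. If every multichain has length at least $k$, then one formula produces $k$ generators of $H_r(P)$ whose product divides the monomial (Proposition~\ref{packing}). Statement (A) follows at once, see Theorem~\ref{duality}. The device is borrowed from the classical theorem of Robacker and Fulkerson on shortest paths and packings of cuts, see \cite[Chapters~6 and~7]{Sch}. For $k=1$ it is a variant of the filtration used in \cite[Proposition~1.2]{FGH}.

Section~\ref{secpowers} contains the second factorization, Lemma~\ref{standard}, and the proof of (B). The first half of that lemma is \cite[Lemma~2.1]{EHM}, whose two inductions are replaced by the remark that rearranging isotone maps pointwise keeps them isotone. The exchange in Theorem~\ref{weak} lowers one value of one map, as in \cite[Theorem~2.2]{EHM} and \cite[Section~3]{LW}. Its verification takes one paragraph and covers all powers of all the ideals $H_{r,s}(P)$, for both orders of the variables that occur in \cite{EHM}.

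In Section~\ref{sectoric} we prove (C). In \cite{EHM} the two sorted monomials are decomposed by one auxiliary lemma, and the pieces are shown to come from poset ideals by a second lemma and an interlacing argument. We observe instead that sorting just separates the odd-numbered from the even-numbered factors in Lemma~\ref{standard}, so that nothing is left to check (Theorem~\ref{sortable}). For completeness we then deduce the quadratic Gr\"obner basis of the Rees algebra found in \cite[Theorem~6.2]{EHM}. This last deduction is the known one from \cite[Theorem~5.1]{HHV} and \cite[Proposition~6.1]{EHM}, written out directly.

No result of \cite{EHM} or \cite{FGH} is assumed. The duality, the exchange property and the sortability are proved from the definitions. General theorems are quoted only to draw the algebraic consequences, and they are the ones used for this purpose in \cite{EHM}.

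\section{The Alexander dual of a multichain ideal}\label{secdual}

A map $\varphi\colon P\to[r]$ is {\em isotone} if $q\leq p$ implies $\varphi(q)\leq\varphi(p)$. For such a map we set
\[
u_\varphi=\prod_{p\in P}x_{\varphi(p),p},
\]
and we let $H$ be the ideal generated by all the $u_\varphi$. Isotone maps correspond bijectively to chains of poset ideals $I_1\subseteq\cdots\subseteq I_r=P$ through $I_i=\{p:\varphi(p)\leq i\}$, and $u_\varphi$ is the monomial which \cite{EHM} attaches to this chain. For a multichain $C\colon p_1\leq\cdots\leq p_r$ in $P$ let $Q_C=(x_{1,p_1},\ldots,x_{r,p_r})$.

\begin{Proposition}\label{packing}
For every $k\geq1$ one has $H^k=\bigcap_C Q_C^k$.
\end{Proposition}

\begin{proof}
The inclusion $\subseteq$ is the fixed point argument of \cite{FGH}. Given $\varphi$ and $C$, take the least $i\in[r]$ with $\varphi(p_i)\leq i$. Either $i=1$ or $\varphi(p_i)\geq\varphi(p_{i-1})\geq i$. In both cases $\varphi(p_i)=i$, so $u_\varphi\in Q_C$.

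Conversely, let the monomial $w=\prod x_{ip}^{a_{ip}}$ lie in every $Q_C^k$, that is, $a_{1,p_1}+\cdots+a_{r,p_r}\geq k$ for all $C$. Put $d(0,p)=0$ and
\[
d(i,p)=\min\{a_{1,p_1}+\cdots+a_{i,p_i}:\ p_1\leq\cdots\leq p_i\leq p\}\quad\text{for } i\in[r].
\]
Then $d(r,p)\geq k$, and $d(i,q)\geq d(i,p)$ whenever $q\leq p$. Therefore
\[
\varphi_l(p)=\min\{i: d(i,p)\geq l\},\qquad l=1,\ldots,k,
\]
defines $k$ isotone maps $P\to[r]$. Choosing $p_i=p$ in the definition of $d(i,p)$ shows that $d(i,p)\leq d(i-1,p)+a_{ip}$. So $\varphi_l(p)=i$ implies
\[
d(i-1,p)<l\leq d(i-1,p)+a_{ip},
\]
which is possible for at most $a_{ip}$ values of $l$. Hence $u_{\varphi_1}\cdots u_{\varphi_k}$ divides $w$.
\end{proof}

The $k$th {\em squarefree power} $H^{\langle k\rangle}$ is the ideal generated by the squarefree monomials in $H^k$. For the rest of the paper we fix $k=r-s+1$.

\begin{Theorem}\label{duality}
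One has $H_r(P)=H$ and $H_{r,s}(P)=H^{\langle k\rangle}$. Thus $G_{r,s}$ consists of the squarefree products $u_{\varphi_1}\cdots u_{\varphi_k}$.
\end{Theorem}

\begin{proof}
By (\ref{dual}), a squarefree monomial $w$ lies in the squarefree ideal $H_{r,s}(P)$ if and only if, for every $C$, at most $s-1$ of the $r$ variables generating $Q_C$ fail to divide $w$. This says that $w\in\bigcap_C Q_C^k=H^k$. Hence $H_{r,s}(P)=H^{\langle k\rangle}$, and $s=r$ gives $H_r(P)=H$. The listed products generate $H^{\langle k\rangle}$, and they do so minimally because they have equal degree.
\end{proof}

\section{The powers of $H_{r,s}(P)$}\label{secpowers}

Let $I$ be a monomial ideal generated in one degree, with set of minimal monomial generators $G(I)$, and fix a total order of the variables. Following Kokubo and Hibi \cite{KH}, one calls $I$ {\em weakly polymatroidal} if the following holds. Whenever $u,v\in G(I)$ have equal exponents in all variables greater than a variable $z$, and $\deg_zu>\deg_zv$, there is a variable $z'<z$ with $zv/z'\in G(I)$.

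We first describe the generators of $H_{r,s}(P)^m$ for $m\geq 1$. Maps $P\to[r]$ are compared pointwise.

\begin{Lemma}\label{standard}
{\rm(a)} Every product of $N$ generators of $H$ has a {\em standard factorization} $u_{\varphi_1}\cdots u_{\varphi_N}$, that is, one with isotone maps $\varphi_1\leq\cdots\leq\varphi_N$.

{\rm(b)} The set $G(H_{r,s}(P)^m)$ consists of the products $w$ of $km$ generators of $H$ in which no exponent exceeds $m$. If $u_{\varphi_1}\cdots u_{\varphi_{km}}$ is the standard factorization of such a $w$, then
\[
w_c=u_{\varphi_c}u_{\varphi_{c+m}}\cdots u_{\varphi_{c+(k-1)m}}\in G_{r,s}\quad\text{for } c=1,\ldots,m.
\]
\end{Lemma}

\begin{proof}
(a) At each $p\in P$ put the values of the $N$ given maps in increasing order. The product does not change. The new maps are isotone, because the $l$th smallest of $N$ numbers is a weakly increasing function of each of them.

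(b) By Theorem~\ref{duality}, a product of $m$ elements of $G_{r,s}$ has the stated form. Conversely, if $w$ has this form, then $\varphi_l(p)<\varphi_{l+m}(p)$ for all $p$ and all $l\leq(k-1)m$, since otherwise some variable would occur $m+1$ times. So each $w_c$ is squarefree and thus belongs to $G_{r,s}$, and $w=w_1\cdots w_m$.
\end{proof}

Call a total order of the variables of $S$ {\em admissible} if $x_{hq}\geq x_{ip}$ whenever $h\leq i$ and $q\leq p$. After choosing a linear extension of $P$, one may for instance compare the variables first by $i$ and then by $p$, or first by $p$ and then by $i$. These are the two orders used in \cite{EHM}.

\begin{Theorem}\label{weak}
For every $m\geq1$ the ideal $H_{r,s}(P)^m$ is weakly polymatroidal with respect to every admissible order.
\end{Theorem}

\begin{proof}
Let $u=u_{\varphi_1}\cdots u_{\varphi_{km}}$ and $v=u_{\psi_1}\cdots u_{\psi_{km}}$ be standard factorizations of two generators which have equal exponents in all variables greater than $x_{ip}$, and let $\deg_{x_{ip}}u>\deg_{x_{ip}}v$. Note that $\deg_{x_{hq}}u$ is the number of entries $h$ in the weakly increasing list $(\varphi_l(q))_l$, and likewise for $v$.

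The lists $(\varphi_l(p))_l$ and $(\psi_l(p))_l$ have the same entries less than $i$, and the first has more entries equal to $i$. So there is an $l$ with $\varphi_l(p)=i<\psi_l(p)$. Put $j=\psi_l(p)$. For $q<p$ the two lists at $q$ have the same initial segment of entries $\leq i$. Since $\varphi_l(q)\leq\varphi_l(p)=i$, it follows that $\psi_l(q)=\varphi_l(q)\leq i$. Hence $\psi_l$ remains isotone when its value at $p$ is lowered from $j$ to $i$. Therefore $x_{ip}v/x_{jp}$ is a product of $km$ generators of $H$. Its exponents are at most $m$, because $\deg_{x_{ip}}v<\deg_{x_{ip}}u\leq m$. By Lemma~\ref{standard}(b) it lies in $G(H_{r,s}(P)^m)$, and $x_{jp}<x_{ip}$.
\end{proof}

\begin{Corollary}\label{cm}
Every power of $H_{r,s}(P)$ has linear quotients and a linear resolution, and $S/I_{r,s}(P)$ is Cohen--Macaulay.
\end{Corollary}

\begin{proof}
A weakly polymatroidal ideal has linear quotients \cite[Theorem~1.4]{KH}, and an ideal with linear quotients which is generated in one degree has a linear resolution \cite[Proposition~8.2.1]{HH}. By the theorem of Eagon and Reiner \cite{ER}, a squarefree monomial ideal is Cohen--Macaulay if and only if its Alexander dual has a linear resolution.
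\end{proof}

\section{The toric ring and the Rees algebra of $H_{r,s}(P)$}\label{sectoric}

Fix a linear extension of $P$. We use the admissible order in which $x_{hq}>x_{ip}$ if $q$ precedes $p$, or if $q=p$ and $h<i$.

Let $u_1,\ldots,u_m$ be monomials of equal degree, and write their product as a word $z_1z_2z_3\cdots$ in variables $z_1\geq z_2\geq z_3\geq\cdots$. Then $\sort(u_1,\ldots,u_m)$ is the $m$-tuple whose $c$th entry is $z_cz_{c+m}z_{c+2m}\cdots$. A tuple fixed by this operation is {\em sorted}. A set $B$ of monomials of equal degree is {\em sortable} if $\sort(B\times B)\subseteq B\times B$.

For the algebraic consequences we need two general facts.
\begin{enumerate}
\item[(S)] (Sturmfels \cite[Theorem~14.2]{St}; see also \cite[Section~6.2]{EH}.) Let $B$ be sortable, and let $L$ be the kernel of $K[y_u:u\in B]\to K[B]$, $y_u\mapsto u$. For a suitable monomial order $\prec$, the reduced Gr\"obner basis of $L$ consists of the nonzero {\em sorting relations} $y_uy_v-y_{u'}y_{v'}$, where $(u',v')=\sort(u,v)$, with initial terms $y_uy_v$. The monomials outside the initial ideal are the $y_{u_1}\cdots y_{u_m}$ with $(u_1,\ldots,u_m)$ sorted.
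\item[(N)] A standard graded toric ring whose defining ideal has a squarefree initial ideal is normal \cite[Proposition~13.15]{St}, and therefore Cohen--Macaulay \cite[Theorem~1]{Ho}.
\end{enumerate}

\begin{Theorem}\label{sortable}
The set $G_{r,s}$ is sortable. Consequently $R_{r,s}(P)$ is a normal Cohen--Macaulay domain whose defining ideal has a quadratic Gr\"obner basis.
\end{Theorem}

\begin{proof}
Let $u,v\in G_{r,s}$, and let $uv=u_{\varphi_1}\cdots u_{\varphi_{2k}}$ be the standard factorization. The word of $uv$ consists of the blocks $x_{\varphi_1(p),p}\cdots x_{\varphi_{2k}(p),p}$, one for each $p\in P$. All blocks have even length, so
\[
\sort(u,v)=(u_{\varphi_1}u_{\varphi_3}\cdots u_{\varphi_{2k-1}},\ u_{\varphi_2}u_{\varphi_4}\cdots u_{\varphi_{2k}}).
\]
Both entries lie in $G_{r,s}$ by Lemma~\ref{standard}(b) with $m=2$. The remaining assertions follow from (S) and (N), the initial terms being squarefree because $\sort(u,u)=(u,u)$.
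\end{proof}

We turn to the Rees algebra $\Rees=S[ut:u\in G_{r,s}]$ of $H_{r,s}(P)$. Let $J$ be the kernel of the $S$-algebra map $S[y_u:u\in G_{r,s}]\to\Rees$, $y_u\mapsto ut$. We compare monomials lexicographically in the $x$-variables and break ties by $\prec$. For a variable $z$ of $S$ and $u\in G_{r,s}$, call $(z,u)$ an {\em exchange pair} if $zu/z'\in G_{r,s}$ for some variable $z'<z$.

\begin{Theorem}\label{rees}
The reduced Gr\"obner basis of $J$ consists of the nonzero sorting relations and the binomials
\[
zy_u-z'y_{zu/z'},
\]
where $(z,u)$ is an exchange pair and $z'$ is the smallest variable with $zu/z'\in G_{r,s}$.
\end{Theorem}

\begin{proof}
These binomials lie in $J$. Let $M$ be the ideal generated by their initial terms $y_uy_v$ and $zy_u$. They form a Gr\"obner basis provided that distinct monomials outside $M$ have distinct images in $\Rees$. By (S), two monomials outside $M$ with the same image can be written as $fy_{u_1}\cdots y_{u_m}$ and $gy_{v_1}\cdots y_{v_m}$, with monomials $f,g\in S$ and both tuples sorted. If $f=g$, the tuples have the same product and hence coincide.

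Suppose that $f>_{\lex}g$, and let $z$ be the greatest variable in which their exponents differ. Then $z$ divides $f$. Since $fu_1\cdots u_m=gv_1\cdots v_m$, at the first position where the words of $v_1\cdots v_m$ and $u_1\cdots u_m$ differ, the former has $z$ and the latter a smaller variable. Let $c\in[m]$ be congruent to this position modulo $m$. Then $u_c$ and $v_c$ have equal exponents in the variables greater than $z$, and $\deg_zv_c>\deg_zu_c$. By Theorem~\ref{weak}, $(z,u_c)$ is an exchange pair. Thus $fy_{u_1}\cdots y_{u_m}\in M$, a contradiction.

The initial terms are distinct quadratic monomials, and the trailing terms of the sorting relations lie outside $M$. If a trailing term $z'y_{zu/z'}$ were in $M$, we would have $zu/z''\in G_{r,s}$ for some $z''<z'$, against the choice of $z'$. So the basis is reduced.
\end{proof}

Any other choice of $z'<z$ with $zu/z'\in G_{r,s}$, such as the largest one named in \cite[Theorem~6.2]{EHM}, gives the same initial terms. It therefore also gives a Gr\"obner basis, though not always the reduced one.

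\begin{Corollary}
The Rees algebra of $H_{r,s}(P)$ is normal, Cohen--Macaulay and Koszul. In particular, all powers of $H_{r,s}(P)$ are integrally closed.
\end{Corollary}

\begin{proof}
The ideal $J$ has a Gr\"obner basis of quadrics with squarefree initial terms. Apply (N) and the fact that an algebra defined by a Gr\"obner basis of quadrics is Koszul \cite[Section~6.1]{EH}.
\end{proof}

\end{document}
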